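\documentclass{amsart}

\title{Limits of elliptic hypergeometric biorthogonal functions via concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{fullpage}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\flip}{flip}

\begin{document}

\begin{abstract}
Van de Bult and Rains classified the limits as $p\to0$ of the elliptic biorthogonal functions of Spiridonov and Zhedanov: the limiting biorthogonal systems correspond to faces in a tiling of a five-dimensional polytope. We give a short proof of this theorem. The valuation of the numerator of a biorthogonal function is a concave function of the exponents. Together with periodicity and one product evaluation this determines the valuation everywhere, and the classification follows without computing limits face by face. We also recover the count of 38 systems, with an integral measure for each.
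\end{abstract}

\maketitle

The biorthogonal functions of Spiridonov and Zhedanov \cite{SZ}, \cite{S} are terminating elliptic hypergeometric series which generalize Wilson's rational functions \cite{W} and the Askey--Wilson polynomials. They depend on a variable $z$, a base $q$, a nome $p$ and six parameters $t_r$. Replacing $t_r$ by $t_rp^{\alpha_r}$ and $z$ by $zp^\zeta$, and letting $p\to0$, produces basic hypergeometric functions. Rosengren \cite{Ro} pointed out the need for a classification of such degenerate cases.

In \cite{vdBR} van de Bult and Rains determined the exponents $(\alpha;\zeta)$ for which the limit is again a biorthogonal system, and showed that this system is governed by the face containing $\alpha$ in a certain tiling (Proposition 5.1 and Theorem 5.2 there). Their proof expresses the functions as specialized elliptic hypergeometric integrals and imports the limits of those integrals from \cite{vdBRint}. It then tests the dependence on $z$ facet by facet, and examines the norm on twenty regions. The sequel \cite{vdBRmult} computes limits from series expansions instead, but relies on \cite{vdBR} for the classification.

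Our proof uses no integrals. We clear the denominators of the biorthogonal function to get a numerator $N_n$. Its valuation is then concave in $(\alpha;\zeta)$. The relevant polytope $P$ has 27 vertices, all translates of one point at which $N_n$ visibly has a limit. So the valuation is nonnegative on $P$, and a single evaluation forces it to vanish there. This already implies that the limit of $N_n$ depends only on the face. The valuation bends at every facet of $P$, which yields the dependence on $z$. Finally, the condition on the norm holds at the vertices and is linear on every simplicial face. The only hypergeometric identities we need are the formula for the norm and the elliptic Bailey transformation.

Several ingredients are known. The polytope, the tiles and the iterated limit formula \eqref{eqiter} come from \cite{vdBRint} and \cite{vdBR}; we prove what we need about them. The polytope $P$ turns out to be the classical Delaunay cell $2_{21}$ of the lattice $E_6$ \cite{CS}, and van de Bult \cite{vdB} has used the Weyl group of $E_6$ to organize limits of the elliptic beta integral. Concavity of the valuation of a theta function is a basic fact of tropical geometry, see for instance \cite{FRSS}. What we add is the use of this concavity in place of the explicit limits.

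The printed statement of \cite[Theorem 5.2]{vdBR} needs two small qualifications. One concerns a normalizing factor independent of $z$, the other the tiles which give no biorthogonal system. Both are included in Theorem \ref{thmmain}, and the remark following it shows that they are necessary.

After fixing notation we discuss valuations in Section \ref{secrings} and recall the biorthogonal functions in Section \ref{secbi}. Section \ref{seclim} treats the polytope and the limits of the functions, and Section \ref{secsys} completes the proof. The rest is not needed for the theorem: Section \ref{secmeas} supplies measures, and the appendix counts the systems.

\section{Notation}
For $0<|p|<1$ we write
\[
(a;q)_n=\prod_{j=0}^{n-1}(1-aq^j),\quad (a;p)=\prod_{j\geq0}(1-ap^j),\quad
\theta(a;p)=(a;p)(p/a;p),\quad \theta(a)_n=\prod_{j=0}^{n-1}\theta(aq^j;p),
\]
and $\theta(a)=\theta(a;p)$. Several arguments, or a sign $\pm$, stand for a product, and $a/bc$ means $a/(bc)$. We often use $\theta(a)=\theta(p/a)=-a\theta(pa)$. The base $q$ is generic. The parameters satisfy $t_0t_1\cdots t_5=pq$, and we also write $u_0=t_4$ and $u_1=t_5$.

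The exponents range over the affine space
\[
X=\Big\{x=(\alpha;\zeta)\in\mathbb R^6\times\mathbb R \;\Big|\; \sum_{r=0}^5\alpha_r=1\Big\}.
\]
On differences of points we use the inner product with $|(\alpha;\zeta)|^2=\sum_r\alpha_r^2+2\zeta^2$. The $\zeta$-direction is called vertical. We put $\alpha_S=\sum_{r\in S}\alpha_r$, and $\epsilon_0,\dots,\epsilon_5$ is the standard basis of $\mathbb R^6$. Interiors of polytopes are relative interiors, and the face containing a point is the smallest such face.

\section{Function rings}\label{secrings}
A monomial is an expression $M=\kappa\, p^kz^j\prod_r t_r^{j_r}$ with integer exponents and $\kappa\in\mathbb C(q)^*$. Its \emph{order} at $x$ is $k+j\zeta+\sum_r j_r\alpha_r$. We work in the field $F$ generated by the monomials $M$ and the functions $\theta(M)$.

Given $x\in X$ and a nonzero $\phi\in F$, substitute $t_r\to t_rp^{\alpha_r}$ and $z\to zp^\zeta$, where the new parameters satisfy $\prod_r t_r=q$. As $p\to0$ the result is asymptotic to $p^{\val_x\phi}\lc_x\phi$. This defines the \emph{valuation} $\val_x\phi\in\mathbb R$ and the \emph{leading coefficient} $\lc_x\phi$, which is a nonzero rational function. Laurent polynomials are taken in $z,t_0,\dots,t_4$ over $\mathbb C(q)$.

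If $M$ has order $\omega$, with fractional part $\{\omega\}$, the product formula gives
\begin{equation}\label{eqvaltheta}
\val_x\theta(M)=\tfrac12\big(\{\omega\}-\tfrac12\big)^2-\tfrac12\big(\omega-\tfrac12\big)^2 .
\end{equation}
For $-1\leq\omega\leq1$ this equals $\min(0,\omega)$. The leading coefficient is a Laurent polynomial in $M|_{p=1}$, which depends only on the integer, or the open interval between consecutive integers, containing $\omega$. It is $1-M|_{p=1}$ if $\omega=0$, and $1$ if $0<\omega<1$.

\begin{lemma}\label{lemconc}
Let $\phi\in F$ be nonzero.
\begin{enumerate}
\item[(a)] If $\lc_x\phi$ does not involve $z$, then $\val\phi$ is independent of $\zeta$ in a neighborhood of $x$.
\item[(b)] Suppose $\lc_x\phi$ is a Laurent polynomial for every $x$. Then $\val\phi$ is concave on $X$. If $\val\phi$ is constant on an open segment with direction $d$, then so is $\lc\phi$, and all terms of $\lc\phi$ have order zero at $d$. In particular, for a vertical segment $\lc\phi$ does not involve $z$.
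\end{enumerate}
\end{lemma}
\begin{proof}
Write $\phi$ as a quotient of two polynomials in monomials and theta functions, and expand both as series of monomials. On a bounded part of $X$ only finitely many terms have order below any given bound. So for small $d$ the terms of lowest order at $x+d$ are among those of lowest order at $x$. Hence
\begin{equation}\label{eqiter}
\val_{x+d}\phi=\val_x\phi+\val_d(\lc_x\phi),\qquad \lc_{x+d}\phi=\lc_d(\lc_x\phi),
\end{equation}
where $\val_d$ and $\lc_d$ refer to the substitution with exponents $d$. This gives (a).

If $\lc_x\phi$ is a Laurent polynomial, then $\val_d(\lc_x\phi)$ is the minimum of finitely many linear functions of $d$, namely the orders of its terms. So $\val\phi$ is locally concave, hence concave. If the minimum is zero at both $d$ and $-d$, then every term has order zero at $d$, and by \eqref{eqiter} the leading coefficient is locally constant in that direction.
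\end{proof}

\section{Biorthogonal functions}\label{secbi}
Denote the summand of a very well poised series by
\[
V_k(a;b_1,\dots,b_m)=\frac{\theta(aq^{2k})}{\theta(a)}\,
\frac{\theta(a,b_1,\dots,b_m)_k}{\theta(q,aq/b_1,\dots,aq/b_m)_k}\,q^k .
\]
It is called balanced if $m=2l+1$ and $b_1\cdots b_m=a^lq^{l-1}$.

\begin{definition}
The biorthogonal functions and their squared norms are given by
\begin{align*}
\tilde R_n&=\sum_{k=0}^nV_k\Big(\frac{t_0}{u_0};\,t_0z,\frac{t_0}z,\frac q{u_0t_1},\frac q{u_0t_2},\frac q{u_0t_3},\frac{pq^n}{u_0u_1},q^{-n}\Big),\\
1/\tilde h_n&=V_n\Big(\frac p{u_0u_1};\,t_0t_1,t_0t_2,t_0t_3,\frac1{t_0u_0},\frac p{t_0u_1}\Big).
\end{align*}
A prime on a function means that $u_0$ and $u_1$ are interchanged.
\end{definition}
This is the normalization of \cite{vdBR}. For the bilinear form recalled in Section \ref{secmeas} one has $\langle\tilde R_n,\tilde R_m'\rangle=\delta_{nm}\tilde h_n$, see \cite{S} and \cite{Rtrafo}. From now on $n\geq1$, except in Section \ref{secmeas}.

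Let $\Lambda$ be the lattice of vectors $(\alpha;\zeta)$ with $\sum_r\alpha_r=0$ whose seven coordinates are all in $\mathbb Z$ or all in $\mathbb Z+\frac12$. It is the root lattice of $E_6$. Its 72 roots are $\pm(0;1)$, the vectors $(\epsilon_r-\epsilon_s;0)$, and the 40 vectors with coordinates $\pm\frac12$. Let $G$ be the group of isometries of $X$ generated by the translations in $\Lambda$ and
\[
\flip(\alpha;\zeta)=(-\alpha_0,-\alpha_1,1-\alpha_2,1-\alpha_3,-\alpha_4,-\alpha_5;\zeta),
\]
and let $\hat G$ be generated by $G$ and $\zeta\mapsto-\zeta$.

\begin{lemma}\label{lemsym}
The valuations of $\tilde R_n$, $\tilde R_n'$ and $\tilde h_n$ are invariant under $\hat G$. Their leading coefficients are unchanged by translations. The flip acts on them by $t_r\to1/t_r$, $q\to1/q$, and $\zeta\mapsto-\zeta$ acts by $z\to1/z$.
\end{lemma}
\begin{proof}
By $\theta(pa)=\theta(1/a)=-\theta(a)/a$, a balanced $V_k$ is unchanged when $a$ and the $b_i$ are multiplied by integer powers of $p$ preserving the balancing, and also when $a$, the $b_i$ and $q$ are all inverted. The $V_k$ in the definition are balanced. Up to the order of the $b_i$, translations act on them by operations of the first kind, and the substitution $(t_0,\dots,t_5,q)\to(1/t_0,1/t_1,p/t_2,p/t_3,1/t_4,1/t_5,1/q)$ acts by a combination of both kinds. The symmetry $z\to1/z$ is clear.
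\end{proof}

The elliptic Bailey transformation \cite{FT}, \cite[Chapter 11]{GR} states that if $b_1\cdots b_7=a^3q^2$, $b_7=q^{-n}$ and $\lambda=a^2q/b_1b_2b_3$, then
\[
\sum_{k=0}^nV_k(a;b_1,\dots,b_7)=
\frac{\theta(aq,aq/b_4b_5,\lambda q/b_4,\lambda q/b_5)_n}{\theta(\lambda q,\lambda q/b_4b_5,aq/b_4,aq/b_5)_n}
\sum_{k=0}^nV_k\Big(\lambda;\frac{\lambda b_1}a,\frac{\lambda b_2}a,\frac{\lambda b_3}a,b_4,\dots,b_7\Big).
\]
Applied to $\tilde R_n$ it interchanges $t_0$ and $t_1$, and shows that
\[
R_n=\frac{\theta(t_0t_1,t_0t_2,t_0t_3,p/t_0u_1)_n}{\theta(qt_0/u_0)_n}\,\tilde R_n
\]
is symmetric in $t_0,t_1,t_2,t_3$. This is the elliptic form of Wilson's normalization \cite{W}. The squared norm becomes
\begin{equation}\label{eqnorm}
h_n=\langle R_n,R_n'\rangle=\frac{(u_0u_1)^n}{q^{n(n+1)}}\,\frac{\theta(p/u_0u_1)}{\theta(pq^{2n}/u_0u_1)}\,
\frac{\theta(q)_n}{\theta(p/u_0u_1)_n}\prod_{0\leq r<s\leq3}\theta(t_rt_s)_n .
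\end{equation}
We write
\[
R_n=\frac{N_n}{D_n},\qquad D_n=\theta(q/u_0z,\,pqz/u_0)_n .
\]
At $z=1/t_0$ only the first term of $\tilde R_n$ survives, so $N_n$ specializes there to
\[
E_n=\theta(t_0t_1,\,t_0t_2,\,t_0t_3,\,p/t_0u_1,\,q^{-n}t_0u_0)_n .
\]

\begin{lemma}\label{lemnum}
For every $x$ the function $\lc_xN_n$ is a Laurent polynomial. If $\zeta=-\alpha_0$, then $\val_xN_n\leq\val_xE_n$, and in case of equality $\lc_xN_n$ specializes to $\lc_xE_n$ at $z=1/t_0$.
\end{lemma}
\begin{proof}
Note that $\theta(p/t_0u_1)_n=\theta(q^{1-n}t_0u_1)_n$. So, up to monomials, the factor $N_n/\tilde R_n$ cancels all denominators in the series except those of the form $\theta(q^j)$ and $\theta(q^jt_0/u_0)$. Thus $\lc_xN_n$ has a denominator which is a polynomial in $t_0/u_0$. By symmetry it also has a denominator which is a polynomial in $t_1/u_0$. These are coprime, which proves the first claim. The remaining denominators of $N_n$ do not involve $z$, so we may put $z=1/t_0$ in its expansion in powers of $p$. This proves the second claim.
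\end{proof}

\section{Limits of the biorthogonal functions}\label{seclim}
We first describe the polytope. Let $c=(\frac16,\dots,\frac16;-\frac12)$, and let $L=(\epsilon_0;0)+\Lambda$. On $X$ we have $|x-c|^2=\sum_r\alpha_r^2+2(\zeta+\frac12)^2-\frac16$. So the points of $L$ nearest to $c$ are the 27 points
\[
e_r=(\epsilon_r;0),\qquad e_r'=(\epsilon_r;-1),\qquad
f_{rs}=\big((\tfrac12,\dots,\tfrac12)-\epsilon_r-\epsilon_s;-\tfrac12\big),
\]
at squared distance $\frac43$. Call this set $\mathcal V$. The Weyl group of $E_6$, acting with center $c$, preserves $L$ and hence $\mathcal V$. As is well known, it is transitive on $\mathcal V$ and on the roots. For $v\in\mathcal V$ put $m_v(x)=\frac13-(v-c)\cdot(x-c)$. Explicitly,
\[
m_{e_r}=-\alpha_r-\zeta,\qquad m_{e_r'}=1-\alpha_r+\zeta,\qquad m_{f_{rs}}=\alpha_r+\alpha_s .
\]
For $w\in\mathcal V$ we have $m_v(w)=\frac12|v-w|^2-1$. This is $-1$ if $w=v$, it is $0$ if $v-w$ is a root, and it is $1$ otherwise.

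Define $P\subset X$ by
\begin{equation}\label{eqP}
\beta\cdot(x-c)\leq1\quad(\beta\text{ a root}),\qquad m_v(x)\leq1\quad(v\in\mathcal V).
\end{equation}
In coordinates these inequalities read
\[
\alpha_r-\alpha_s\leq1,\qquad \alpha_r+\alpha_s\leq1,\qquad |\zeta+\tfrac12|\leq\tfrac12+\zeta(\alpha),
\quad\text{where}\quad \zeta(\alpha)=\min(0,\,\alpha_r,\,\alpha_r+\alpha_s+\alpha_t)
\]
and the indices run over all distinct values. Thus $P$ is the polytope of \cite[Proposition 4.1]{vdBR}. It contains $\mathcal V$ and is invariant under the Weyl group.

\begin{proposition}\label{propcover}
If $x\notin P$, there is a $g\in G$ with $gx\in P$ and $|gx-c|<|x-c|$.
\end{proposition}
\begin{proof}
The inequalities \eqref{eqP} say that $x$ is at least as near to $c$ as to the points $c+\beta$ and $2c-v$. Since $\flip(c)=2c-f_{23}$, these points lie in the discrete orbit $Gc$. Take $g$ such that $g^{-1}c$ is a point of this orbit nearest to $x$.
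\end{proof}

Forgetting $\zeta$ projects $P$ onto the polytope
\[
P^{(0)}:\qquad \alpha_r\geq-\tfrac12,\qquad \alpha_r-\alpha_s\leq1,\qquad \alpha_r+\alpha_s\leq1,
\]
because the last inequalities imply $\alpha_r+\alpha_s+\alpha_t\geq-\frac12$. The \emph{upper boundary} of $P$ is the graph $\zeta=\zeta(\alpha)$ over $P^{(0)}$, and the faces of $P$ in it are the \emph{upper faces}. The lower boundary is its image under $\zeta\mapsto-1-\zeta$. The tiles of \cite{vdBR}, for $0\leq t\leq5$ and $|A|=3$, are
\begin{align*}
P_I:&\quad \alpha_r\geq0;\\
P_{II,t}:&\quad -\tfrac12\leq\alpha_t\leq0,\quad \alpha_t\leq\alpha_r\leq1+\alpha_t,\quad 0\leq\alpha_r+\alpha_s\leq1\qquad(r,s\neq t);\\
P_{III,A}:&\quad \alpha_a+\alpha_b\leq0,\quad -\alpha_A\leq\alpha_r\leq1+\alpha_A\qquad(a,b\in A,\ r\notin A).
\end{align*}
For $A\subset\{0,\dots,5\}$ with $|A|\in\{0,2,3\}$, let $K_A$ be the simplex with vertices $e_r$ ($r\notin A$) and $f_{ab}$ ($a,b\in A$). Let $C_t$ be the convex hull of the ten points $e_r$ and $f_{rt}$ ($r\neq t$).

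\begin{proposition}\label{propfaces}
The polytope $P$ is the convex hull of $\mathcal V$. Its facets are simplices and cross-polytopes, and the vertices of a simplicial face differ pairwise by roots. The upper facets are $K_\emptyset$, the $C_t$, and the $K_A$ with $|A|=3$. They project onto $P_I$, $P_{II,t}$ and $P_{III,A}$, which therefore tile $P^{(0)}$.
\end{proposition}
\begin{proof}
Up to the Weyl group, \eqref{eqP} has just two bounding hyperplanes, $\zeta=0$ and $\zeta=\alpha_t$. The first meets $P$ in the set where all $\alpha_r\geq0$. This is $K_\emptyset$, and its edges are roots.

On the second hyperplane use the coordinates
\[
y_r=\alpha_r+\alpha_t=m_{f_{rt}}=-m_{e_r}\qquad(r\neq t).
\]
Then $e_r$ and $f_{rt}$ are the unit vectors and their negatives. So $C_t$ is a cross-polytope, and two of its vertices which are not opposite differ by a root. Its facets correspond to the subsets $S$ of the five indices $r\neq t$. They are given by $\sum_{r\notin S}y_r-\sum_{r\in S}y_r\leq1$, that is, by $\alpha_S+(|S|-2)\alpha_t\geq0$. For $|S|=0,\dots,5$ these inequalities are
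\[
\alpha_t\leq0,\quad \alpha_t\leq\alpha_r,\quad 0\leq\alpha_r+\alpha_s,\quad \alpha_r+\alpha_s\leq1,\quad \alpha_r\leq1+\alpha_t,\quad -\tfrac12\leq\alpha_t .
\]
They define $P_{II,t}$, and they all hold on $P\cap\{\zeta=\alpha_t\}$. So this intersection is $C_t$. The boundary of the bounded set $P$ thus lies in the convex hull of $\mathcal V$, and the first two claims follow.

The remaining upper facets are the simplices $\zeta=\alpha_A$ with $|A|=3$, whose vertices are those of $K_A$. The barycentric coordinates on $K_A$ are the functions $-m_v$ for its vertices $v$, namely $\alpha_r+\alpha_A$ and $-\alpha_a-\alpha_b$. Moreover $1+\alpha_A-\alpha_r=m_{e_r'}\geq0$ on $K_A$. Hence $K_A$ projects onto $P_{III,A}$.
\end{proof}

In particular $-1\leq m_v\leq1$ on $P$, and we have the following sign rule:
\begin{equation}\label{eqsign}
\text{$m_v\geq0$ on faces not containing $v$,}\qquad\text{$m_v\leq0$ on simplicial faces containing $v$.}
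\end{equation}

\begin{lemma}\label{lemK}
Every simplicial upper face is mapped into some $K_A$ by an element of $\hat G$.
\end{lemma}
\begin{proof}
It suffices to consider the facets of $C_t$. The facet indexed by $S$ has the vertices $f_{rt}$ ($r\in S$) and $e_r$ ($r\notin S$, $r\neq t$). If $|S|\leq2$ it lies in $K_\emptyset$ or in $K_{S\cup\{t\}}$. Otherwise apply the point reflection in the center of $C_t$, which replaces $S$ by its complement. This reflection is in $\hat G$: the flip followed by $\zeta\mapsto-\zeta$ is $x\mapsto e_2+e_3-x$, so $\hat G$ contains $x\mapsto v+w-x$ for all $v,w\in L$.
\end{proof}

We now come to the main step.

\begin{proposition}\label{propkey}
We have $\val_xN_n=0$ for $x\in P$, and $\val_xN_n<0$ for $x\notin P$. On $P$, the leading coefficient $\lc_xN_n$ depends only on the face containing $x$. In the interior of $C_4$ we have $\lc_xR_n=1$.
\end{proposition}
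\begin{proof}
The quotient $N_n/\tilde R_n$ consists of seven symbols $\theta(M)_n$. The group $G$ permutes the orders of their arguments up to signs and integers, so the first terms in \eqref{eqvaltheta} make a $G$-invariant contribution to its valuation. The second terms contribute $-\frac n2$ times
\[
\sum_{r=1,2,3,5}(\alpha_0+\alpha_r-\tfrac12)^2+(\alpha_4+\zeta+\tfrac12)^2+(\alpha_4-\zeta-\tfrac12)^2-(\alpha_0-\alpha_4-\tfrac12)^2=|x-c|^2-\tfrac1{12}.
\]
With Lemma \ref{lemsym} we conclude that
\begin{equation}\label{eqinv}
\val_xN_n+\tfrac n2|x-c|^2\quad\text{is $G$-invariant.}
\end{equation}

At $x=e_5$ all theta functions in $\tilde R_n$ and $N_n/\tilde R_n$ have arguments of order $0$ or $1$, so $\val_xN_n\geq0$. By \eqref{eqinv} the same holds at all 27 vertices. By Lemmas \ref{lemconc} and \ref{lemnum} the valuation is concave, so it is nonnegative on $P$. At the interior point $x=(\frac16,\dots,\frac16;-\frac16)$, Lemma \ref{lemnum} gives $\val_xN_n\leq\val_xE_n=0$. A nonnegative concave function which vanishes at an interior point vanishes identically. Hence $\val N_n=0$ on $P$. Now \eqref{eqinv} and Proposition \ref{propcover} show that $\val N_n<0$ outside $P$, and Lemma \ref{lemconc}(b) shows that $\lc N_n$ is constant on the interior of each face.

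The facet $C_4$ spans the hyperplane $\zeta=\alpha_4$, so by Lemma \ref{lemconc}(b) in its interior $\lc N_n$ is a Laurent polynomial in $u_0/z$. The center of $C_4$ has $\alpha_4=\zeta=-\frac14$ and all other $\alpha_r=\frac14$. There $\val E_n=0$ and $\lc E_n=(q^{-n}t_0u_0;q)_n$, so Lemma \ref{lemnum} gives $\lc N_n=(q^{-n}u_0/z;q)_n$. This is also the leading coefficient of $D_n=\theta(q/u_0z,\,q^{-n}u_0/z)_n$, since $0<-\alpha_4-\zeta<1$ in the interior of $C_4$.
\end{proof}

\begin{proposition}\label{propzdep}
If $x$ lies in a simplicial upper face, then $\lc_xR_n$ and $\lc_xR_n'$ depend on $z$.
\end{proposition}
\begin{proof}
By symmetry we only consider $R_n$. As $R_n/\tilde R_n$ does not involve $z$, Lemmas \ref{lemsym} and \ref{lemK} allow us to assume $x\in K_A$. Since $K_{\{a,b\}}\subset C_a\cap C_b$, the point $x$ then lies in an upper facet other than $C_4$. Arbitrarily near $x$, the interior of this facet contains points at which $\alpha_4\pm\zeta\notin\mathbb Z$. Move vertically through such a point. Locally $\val D_n$ is affine, while $\val N_n$ is zero below the point and negative above it. So $\val R_n$ depends on $\zeta$ in every neighborhood of $x$, and Lemma \ref{lemconc}(a) applies.
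\end{proof}

\section{Limits of biorthogonal systems}\label{secsys}
We use the two conditions by which \cite{vdBR} selects the limiting systems. Call $x$ \emph{admissible} if $\lc_xR_n$ and $\lc_xR_n'$ both depend on $z$ and
\[
\val_xh_n=\val_xR_n+\val_xR_n' .
\]
The proof below shows that it does not matter which $n\geq1$ is used. The conditions are the same for the triple $(\tilde R_n,\tilde R_n',\tilde h_n)$, so they are invariant under $\hat G$. By Proposition \ref{propcover} it is enough to consider $x\in P$.

\begin{proposition}\label{propsys}
A point $(\alpha;\zeta)\in P$ is admissible if and only if $|\zeta+\frac12|=\frac12+\zeta(\alpha)$ and $\alpha$ is not in the interior of any $P_{II,t}$.
\end{proposition}
\begin{proof}
On $P$ we have $\val R_n=-\val D_n=-n\min(0,m_{e_4})-n\min(0,m_{e_4'})$. Together with \eqref{eqnorm} this gives $\val h_n-\val R_n-\val R_n'=n\delta$, where
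\[
\delta=\max(0,m_{f_{45}})+\sum_{v\in B}\min(0,m_v),\qquad
B=\{e_4,e_4',e_5,e_5'\}\cup\{f_{rs}\mid r<s\leq3\}.
\]
The set $B$ consists of the vertices at which $m_{f_{45}}=1$. So $\delta$ vanishes at every vertex. By the symmetry $\zeta\mapsto-1-\zeta$ there are three cases to consider.

First let $x$ lie in a simplicial upper face. By \eqref{eqsign} the function $\delta$ is affine on this face, hence zero. By Proposition \ref{propzdep}, $x$ is admissible.

Next let $x$ lie in the interior of $C_t$. If $t\leq3$, then $m_{f_{45}}\geq0$ on $C_t$, so $\delta$ is concave there. It is not affine, as it contains a term $\min(0,y_r)$. Since it vanishes at the vertices, it is positive at $x$. If $t=4$, then $\lc_xR_n=1$ by Proposition \ref{propkey}, and likewise $\lc_xR_n'=1$ if $t=5$. So $x$ is not admissible. Note that on $C_4$ we have $\delta=\max(0,y_5)+\min(0,-y_5)=0$, and similarly on $C_5$. Hence $\delta\geq0$ on the whole upper and lower boundary.

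Finally let $x$ be an interior point of the vertical segment of $P$ through it, and suppose $\delta(x)=0$. On this segment $n\delta$ equals $\val D_n+\val D_n'$ plus a constant. Both valuations are concave and $\delta\geq0$ at the endpoints, so $\delta$ vanishes on the segment and $\val D_n$ is affine on it. Being invariant under $\zeta\mapsto-1-\zeta$, it is constant. So is $\val N_n$. By Lemma \ref{lemconc}(b), neither $\lc_xN_n$ nor $\lc_xD_n$ involves $z$, and $x$ is not admissible.
\end{proof}

\begin{theorem}[van de Bult and Rains]\label{thmmain}
The polytopes $P_I$, $P_{II,t}$ and $P_{III,A}$ tile $P^{(0)}$. For $\alpha\in P^{(0)}$, take leading coefficients at $x=(\alpha;\zeta(\alpha))$.
\begin{enumerate}
\item[(i)] Outside the interiors of the $P_{II,t}$ the point $x$ is admissible, and the leading coefficients of $(R_n,R_n',h_n)$ depend only on the face of the tiling containing $\alpha$. In the interior of $P_{II,t}$ the point $x$ is not admissible, and they depend only on the signs of the numbers $\alpha_r+\alpha_t$ $(r\neq t)$. The same holds for $(\tilde R_n,\tilde R_n',\tilde h_n)$ after dividing its entries by $\theta(qt_0/u_0)_n$, by $\theta(qt_0/u_1)_n$, and by the product of these, respectively.
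\item[(ii)] At points related by a translation in $\Lambda$, the leading coefficients of $(\tilde R_n,\tilde R_n',\tilde h_n)$ are identical. At points related by the flip and a translation, they correspond under $t_r\to1/t_r$, $q\to1/q$. At points related by $S_4\times S_2$, the leading coefficients of $(R_n,R_n',h_n)$ correspond under the same permutation of the parameters, where the generator of $S_2$ also interchanges $R_n$ and $R_n'$.
\end{enumerate}
\end{theorem}
\begin{proof}
The tiling is Proposition \ref{propfaces}, and its faces are the projections of the upper faces of $P$. Admissibility is Proposition \ref{propsys}. By Proposition \ref{propkey}, $\lc N_n$ and $\lc N_n'$ depend only on the face.

All other factors in (i) are monomials, or theta functions whose arguments have order $0$, $m_v$ or $1-m_v$. By \eqref{eqsign}, on a simplicial face $m_v$ takes its values in $[0,1]$ or in $[-1,0]$. So on the interior of the face it is either a constant integer or stays strictly between two consecutive integers. The leading coefficients of these factors are therefore constant there. The same argument applies on $C_t$, unless $v$ is a vertex of $C_t$. In that case $m_v=\pm(\alpha_r+\alpha_t)$ lies in $(-1,1)$ on the interior, and only its sign matters. This proves (i).

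Part (ii) follows from Lemma \ref{lemsym}, the symmetry of $R_n$ in $t_0,\dots,t_3$, and \eqref{eqnorm}.
\end{proof}

\noindent\emph{Remark.} In \cite[Theorem 5.2]{vdBR} the dependence on the face alone is stated for $\tilde R_n$ itself and for all $\alpha\in P^{(0)}$. However, in the interior of $P_I$ the leading coefficient of $\theta(qt_0/u_0)_n$ is $1$ when $\alpha_0>\alpha_4$, and $(qt_0/u_0;q)_n$ when $\alpha_0=\alpha_4$. So this factor has to be removed. In the interior of $P_{II,0}$ the function $\lc N_n$ is fixed, while the dependence of $\lc D_n$ on $z$ changes with the sign of $\alpha_0+\alpha_4$. So the signs are needed there. Neither point affects the list of biorthogonal systems.

\section{Measures}\label{secmeas}
By Lemma \ref{lemK}, every admissible point is $\hat G$-equivalent to a point of some $K_A$. So, up to inverting $q$, it suffices to give measures on these simplices. We use the symmetry breaking argument of \cite{Rlimits} and \cite{vdBRint}, and obtain the integral measures of \cite[Section 6]{vdBR}. We do not rederive the series and finitely supported measures listed there; for those see \cite{vdBRmeas}.

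Let $|q|<1$, and let $\Gamma(a)=\prod_{i,j\geq0}(1-p^{i+1}q^{j+1}/a)/(1-p^iq^ja)$. For generic parameters and $n,m\geq0$, the biorthogonality relation of \cite{S} and \cite{Rtrafo} reads
\begin{equation}\label{eqbi}
\frac{(p;p)(q;q)}{2\prod_{r<s}\Gamma(t_rt_s)}\int_{\mathcal C}R_nR_m'\,\frac{\prod_{r=0}^5\Gamma(t_rz^{\pm1})}{\Gamma(z^{\pm2})}\,\frac{dz}{2\pi iz}=\delta_{nm}h_n .
\end{equation}
Here $\mathcal C=\mathcal C^{-1}$ encloses the points $p^iq^j\tilde t_r$ ($i,j\geq0$) and excludes their reciprocals, where $\tilde t_4=q^{-n}t_4$, $\tilde t_5=q^{-m}t_5$, and $\tilde t_r=t_r$ for $r\leq3$.

Fix $x\in K_A$. Let $s_1,s_2,s_3$ be the parameters $t_a$ ($a\in A$), supplemented by $3-|A|$ generic auxiliary parameters, which we scale by $p^{-\zeta}$. Put
\[
\Theta(z)=\frac{\theta(s_1s_2s_3/z,\,s_1z,\,s_2z,\,s_3z;q)}{\theta(s_1s_2,\,s_1s_3,\,s_2s_3;q)},
\]
and let $\Theta_A$ be $\Theta$ with the factors $\theta(t_az;q)$ and $\theta(t_at_b;q)$ ($a,b\in A$) omitted. Let $\chi_r=1$ if $r\in A$, and $\chi_r=0$ otherwise. Define
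\[
\mu_A=(p;p)(q;q)\,\theta(z^{-2};p)\,\Theta_A(z)\,
\frac{\prod_r\Gamma(p^{\chi_r}t_rz,\,t_r/z)}{\prod_{r<s}\Gamma(p^{\chi_r\chi_s}t_rt_s)} .
\]

\begin{proposition}
For $x\in K_A$ and generic parameters, $\mu_A$ has a limit $\mu$ under the substitution given by $x$, and
\[
\int\lc_x(R_n)\lc_x(R_m')\,\mu\,\frac{dz}{2\pi iz}=\delta_{nm}\lc_xh_n .
\]
The contour circles the origin once. For $j\geq0$ it encloses $q^j\tilde t_r$ if $\alpha_r=\zeta$, and excludes $q^{-j}/\tilde t_r$ if $\chi_r+\alpha_r+\zeta=0$.
\end{proposition}
\begin{proof}
The addition formula for theta functions can be written as $\Theta(z)/\theta(z^2;q)+\Theta(1/z)/\theta(z^{-2};q)=1$. We may therefore multiply the symmetric integrand of \eqref{eqbi} by $2\Theta(z)/\theta(z^2;q)$. Since $\Gamma(pa)=\theta(a;q)\Gamma(a)$ and $\Gamma(z^{\pm2})\theta(z^2;q)=1/\theta(z^{-2};p)$, the weight becomes $\mu_A$. This introduces no poles, and removes the poles $q^{-j}/\tilde t_a$ for $a\in A$.

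On $K_A$ all arguments in $\Theta_A$ have order $0$. The arguments of the gamma functions and of $\theta(z^{-2};p)$ have order $0$ or $1$ at each vertex of $K_A$, and hence order in $[0,1]$ at $x$. Now $\Gamma(p^\omega a)$ tends to $1/(a;q)$, $1$ or $(q/a;q)$ according as $\omega=0$, $0<\omega<1$ or $\omega=1$. This gives $\mu$ explicitly. It also follows that, after the substitution, the enclosed poles are fixed or tend to $0$, while the excluded poles are fixed or tend to $\infty$. So one contour serves for all small $p$, and we can pass to the limit under the integral. On the right hand side we use $\val h_n=\val R_n+\val R_n'$.
\end{proof}

\appendix
\section{Counting the limiting systems}
By Theorem \ref{thmmain}, the limiting systems are indexed, up to normalization and the stated symmetries, by the simplicial upper faces modulo $\hat G$ and $S_4\times S_2$. We count these classes.

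By Lemma \ref{lemK} we need only consider faces of the $K_A$. Say that such a face has type $(i,j)$ if it has $i$ vertices $e_r$ and $j$ vertices $f_{ab}$. For $|A|=3$, the map $\zeta\mapsto-\zeta$ followed by a translation sends $K_A$ to $K_{A^c}$ and interchanges the two kinds of vertices. So we may assume $i\geq j$. This leaves the thirteen types in the table below. They are inequivalent, since $i$ and $j$ count the vertices at each height, and $S_6$ is transitive on the faces of each type.

A regular simplex is determined by its set of edge vectors up to translation and point reflection. So two faces are related by $\hat G$ exactly when their edge sets agree up to $\zeta\mapsto-\zeta$. A horizontal edge is recorded by a pair of indices, and an edge $e_r-f_{ab}$ by the triple $\{r,a,b\}$. The map $\zeta\mapsto-\zeta$ replaces all triples by their complements. From this one reads off the stabilizer $H\subset S_6$ of the $\hat G$-class of a face. It is the group preserving a partition of $\{0,\dots,5\}$ with the block sizes shown, where blocks in brackets may be interchanged. The classes of a given type correspond to the double cosets $(S_4\times S_2)\backslash S_6/H$, that is, to the orbits of $H$ on two-element subsets.

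\begin{center}
\begin{tabular}{c|c|c||c|c|c}
Type & Blocks & Classes & Type & Blocks & Classes\\
\hline
$(1,0)$ & $6$ & 1 & $(1,1)$ & $[3,3]$ & 2\\
$(2,0)$ & $2,4$ & 3 & $(2,1)$ & $2,[2,2]$ & 4\\
$(3,0)$ & $3,3$ & 3 & $(3,1)$ & $3,2,1$ & 5\\
$(4,0)$ & $4,2$ & 3 & $(4,1)$ & $4,2$ & 3\\
$(5,0)$ & $5,1$ & 2 & $(2,2)$ & $[2,2],[1,1]$ & 4\\
$(6,0)$ & $6$ & 1 & $(3,2)$ & $3,2,1$ & 5\\
 & & & $(3,3)$ & $[3,3]$ & 2
\end{tabular}
\end{center}

For faces with $1,\dots,6$ vertices we find $1$, $5$, $7$, $12$, $10$ and $3$ classes. The total is $38$, in agreement with the tables of \cite{vdBR}.

\end{document}
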